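\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\begin{center}{\Large\bf All symplectic $k(C_2\times C_2)$--modules\\ and their quadratic forms}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be the Klein four-group and let $k$ be any field of characteristic two. We classify all symplectic $kG$-modules, decomposable or not, up to isometry: we give a complete set of invariants and determine exactly which values occur. This includes the classification of pairs of symmetric bilinear forms over $k$. We also decide which of these modules carry an invariant quadratic form, and classify those forms in terms of quadratic spaces over $k$. For perfect $k$ the main invariants become walks in a tree, and the Arf invariant is the only further invariant of a quadratic form.
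\end{abstract}

\section{Introduction}

Fix a field $k$ and a finite group $G$. A $kG$-module with a non-degenerate invariant alternating or quadratic form amounts to a homomorphism from $G$ into a symplectic or orthogonal group, and isometry amounts to conjugacy. Wall \cite{Wall} treats cyclic groups. For the Klein four-group over a perfect field of characteristic two, Pforte and Murray \cite{PM} list the orthogonally indecomposable symplectic modules and the quadratic forms on them.

Their list does not settle the conjugacy problem, because the Krull--Schmidt theorem fails for orthogonal sums. In an example due to Willems, one form on $(kG)^2$ has infinitely many orthogonal decompositions, no two of which share a summand up to isometry \cite[Example 2.2]{Murray}. The same obstacle is known for pairs of symmetric bilinear forms in characteristic two. There Waterhouse \cite{W77} determined the Grothendieck group, which classifies pairs only up to the addition of a common summand. We know of no earlier classification up to isometry for either problem.

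Here we solve both problems over every field of characteristic two. Chapter two introduces an invariant of linking forms, the \emph{profile}. Chapter three treats in turn the summands
\[kG,\qquad A_n\oplus B_n,\qquad C_n(f)\text{ and }C_n(\infty)\]
of a symplectic module, in the notation of \cite{Conlon,PM}, and allows arbitrary multiplicities. The results are assembled in our main result, Theorem \ref{main}. The appendix proves the theorem on linking forms on which the classification rests. We now summarize the outcome.

The summands $C_n(f)$ with a fixed $f$, possibly $f=\infty$, are governed by a profile. Each profile determines integers $c_1,c_2,\ldots$, and it occurs precisely when the multiplicity of each $C_j(f)$ exceeds $c_j$ by an even non-negative number.

The summands $A_n\oplus B_n$ are governed by spaces $\cH_n\subseteq k^{2n}$ of Hankel sequences. These spaces also receive contributions from the summands $C_n(f)$. The free summands contribute one further subspace and one linear map.

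An invariant quadratic form exists if and only if $\omega_2=\omega_3$ for all $\omega\in\cH_2$. A quadratic module is determined by its symplectic module and its underlying quadratic space. Over an imperfect field we take the classification of quadratic spaces as given. This cannot be avoided, since it is the case of trivial action.

For perfect $k$, Theorem \ref{walks} parametrizes the profiles by walks of two points in a tree. As an application, Corollary \ref{count} counts the forms on $C_n(f)^r$ over a finite field for every $r$.

Several ideas come from earlier work. The Hankel blocks of Section \ref{singular} appear in \cite{PM}, and splitting off such blocks is classical, see \cite{W76}. The passage from pairs of forms to linking forms is used in \cite{W77}. The modules $N_h$ below are analogues of O'Meara's norm groups \cite[\S 93]{OM}, and Corollary \ref{spaces} is a variant of Milnor's classification of a single form \cite{Milnor}. The extension argument in the appendix is modelled on Witt's theorem for non-alternating forms \cite{Pless}.

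\section{Preliminaries on forms and notation}

From now on $k$ has characteristic two, and $k_0$ is its subfield of squares. All $kG$-modules are finite-dimensional. We use repeatedly that $v\mapsto\beta(v,v)$ is additive for a symmetric form $\beta$.

\step{Symplectic and quadratic modules} A \emph{symplectic module} is a $kG$-module with a non-degenerate invariant alternating form $S$. A \emph{quadratic module} is a $kG$-module with an invariant quadratic form $q$ whose polar form $S(u,v)=q(u+v)+q(u)+q(v)$ is non-degenerate. By Witt's theorem, an isometry between subspaces of a symplectic space, or of a quadratic space with non-degenerate polar form, extends to the whole space (for the latter see \cite[Theorem 8.3]{EKM}).

The next lemma holds for any group. For single elements compare \cite{Dye}.

\begin{Lemma}\label{quad}
Two quadratic $kG$-modules are isometric if and only if they are isometric both as symplectic $kG$-modules and as quadratic spaces.
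\end{Lemma}

\begin{proof}
Let $\alpha:M\to M'$ be an isometry of symplectic modules, and let $[M,G]$ be the span of all $gu+u$. Since $q(gu+u)=S(gu,u)$, the restriction of $q$ to $[M,G]$ is determined by $S$. So $\alpha$ preserves the quadratic forms on $[M,G]$. If the quadratic spaces are isometric, Witt's theorem extends this restriction to an isometry $\psi:(M,q)\to(M',q')$. The map $\psi+\alpha$ vanishes on $[M,G]$ and takes values in $[M',G]^\perp$, the fixed space of $G$. Hence it is a $kG$-homomorphism, and so is $\psi$. The converse is clear.
\end{proof}

\step{Linking forms} Let $\cO$ be a discrete valuation ring of characteristic two, with uniformizer $\pi$, residue field $K$ and field of fractions $F$. Put $E=F/\cO$. For an $\cO$-module $X$ of finite length put $X^\vee=\Hom(X,E)$, and let $X[\pi^h]$ be the kernel of $\pi^h$. The functor $X\mapsto X^\vee$ is an exact duality that preserves length. A \emph{linking form} is a non-degenerate symmetric bilinear map $\beta:X\times X\to E$. For such a form $X[\pi^h]^\perp=\pi^hX$.

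Fix an $\cO$-module $W$ and an additive map $\phi:W\to E$ with $\phi(cw)=c^2\phi(w)$ for $c\in\cO$. A \emph{$W$-form} is a linking form $(X,\beta)$ with a homomorphism $\ell:X\to W$ such that
\[\beta(v,v)=\phi(\ell v)\qquad\text{for all }v\in X.\]
Isometries of $W$-forms must commute with $\ell$. On an orthogonal sum, $\ell$ is the sum of the given maps. In the basic example $W$ is $E$ with the action $c*w=c^2w$, and $\phi$ is the identity. Then $W$-forms are just linking forms.

Given a $W$-form, put $N=\ell(X)$ and define $\chi:N^\vee\to X$ by $\beta(\chi\xi,v)=\xi(\ell v)$. Its \emph{profile} consists of $N$ and the modules
\[\Gamma_h=\{(\xi,\ell v):\ \xi\in N^\vee,\ v\in X,\ \chi\xi=\pi^hv\}\subseteq N^\vee\times N\qquad(h\ge0).\]
They have the following properties.
\begin{itemize}
\item[(P1)] $\len\Gamma_h=\len N$, and $\xi(w)=\pi^h\phi(w)$ for all $(\xi,w)\in\Gamma_h$.
\item[(P2)] If $(\xi,w)\in\Gamma_h$, then $(\pi\xi,w)\in\Gamma_{h+1}$. If $(\xi,w)\in\Gamma_{h+1}$, then $(\xi,\pi w)\in\Gamma_h$.
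\item[(P3)] $\Gamma_0$ is the graph of a homomorphism $\theta:N^\vee\to N$, and $\Gamma_h=0\times N$ for large $h$.
\end{itemize}
For the length in (P1), note that $\Gamma_h$ meets $0\times N$ in $\ell(X[\pi^h])$. Its projection to $N^\vee$ is the annihilator of this module, because $\pi^hX=X[\pi^h]^\perp$. The other assertions are immediate.

Any submodule $N\subseteq W$ of finite length with submodules $\Gamma_h\subseteq N^\vee\times N$ satisfying (P1)--(P3) will be called a \emph{profile}. By (P1), each $\Gamma_h$ is its own orthogonal for the pairing $\xi(w')+\xi'(w)$. For $h\ge0$ and $j\ge1$ we set
\begin{align*}
N_h&=\{w:(0,w)\in\Gamma_h\},\qquad N_j'=N_{j-1}+\pi N_{j+1},\\
N_j''&=\{w+\pi w':\ (\xi,w)\in\Gamma_{j-1}\text{ and }(\pi\xi,w')\in\Gamma_{j+1}\text{ for some }\xi\}.
\end{align*}
Then $\pi N_j\subseteq N_j'\subseteq N_j''\subseteq N_j$ by (P2), and we define
\begin{equation}\label{cj}
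c_j=\dim_KN_j/N_j'+\dim_KN_j/N_j''.
\end{equation}

\begin{Theorem}\label{local}
(a) Two $W$-forms are isometric if and only if their modules are isomorphic and their profiles are equal.

(b) A module $\bigoplus_j(\cO/\pi^j)^{m_j}$ of finite length carries a $W$-form with a given profile if and only if $m_j-c_j$ is even and non-negative for all $j\ge1$.
\end{Theorem}

The proof is in the appendix. We record the case of vector spaces. Let $W$ be a $k$-space and $\phi:W\to k$ an additive map with $\phi(\lambda w)=\lambda^2\phi(w)$. A \emph{$W$-space} is a finite-dimensional $k$-space $U$ with a non-degenerate symmetric form $\beta$ and a linear map $\ell:U\to W$ such that $\beta(v,v)=\phi(\ell v)$.

\begin{Corollary}\label{spaces}
The isometry classes of $W$-spaces of dimension $\rho$ correspond bijectively to the pairs $(N,\theta)$, where $N\subseteq W$ is a finite-dimensional subspace and $\theta:N^*\to N$ is linear, such that $\xi(\theta\xi)=\phi(\theta\xi)$ for all $\xi\in N^*$ and $\rho-2\dim N+\rk\theta$ is even and non-negative.
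\end{Corollary}

\begin{proof}
Take $\cO=k[t]_{(t)}$, let $t$ act as zero on $W$, and identify $k$ with $t^{-1}\cO/\cO$. The profile of a form killed by $t$ has $\Gamma_h=0\times N$ for $h\ge1$. Such profiles correspond to the pairs $(N,\theta)$ with $\xi(\theta\xi)=\phi(\theta\xi)$. They have $c_1=2\dim N-\rk\theta$ and $c_j=0$ for $j\geq 2$.
\end{proof}

\step{Pencils} A \emph{pencil} is a finite-dimensional $k$-space $T$ with two symmetric bilinear forms $a,b$. We also view these as maps $T\to T^*$. The pencil is \emph{regular} if $\det(a+tb)\ne0$ in $k[t]$. We shall use Kronecker's classification of pairs of linear maps, which holds over every field \cite{Dieu}.

\section{Symplectic $k(C_2\times C_2)$-modules}

Let $G=\{1,g_1,g_2,g_1g_2\}$ be the Klein four-group. Put $x=1+g_1$, $y=1+g_2$, $\zeta=xy$ and $\m=(x,y)\subseteq kG$. Write $|r|$ for the augmentation of $r\in kG$. Then $r^2=|r|^2$ and $\m^3=0$.

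A pair of linear maps $a,b:T\to T'$ makes $T\oplus T'$ a $kG$-module, with $x(v,v')=(0,av)$ and $y(v,v')=(0,bv)$. The singular Kronecker blocks give the modules $k_G$, $A_n$ and $B_n$. The regular block with $a^{-1}b$ acting as $t$ on $k[t]/(f^n)$ gives $C_n(f)$, for $f$ monic and irreducible. Interchanging $a$ and $b$ in $C_n(t)$ gives $C_n(\infty)$. Together with $kG$ these are all the indecomposable modules \cite{Conlon}.

\subsection{The summands $kG$}\label{free}

For a pencil $T$, let $M(T)$ be the module $T\oplus T^*$ with the symplectic form $S((v,\eta),(v',\eta'))=\eta(v')+\eta'(v)$. This form is invariant because $a$ and $b$ are symmetric. Conversely, any symplectic module $(M,S)$ carries the symmetric forms
\[a(u,v)=S(xu,v),\qquad b(u,v)=S(yu,v).\]
If $\zeta M=0$, then $\m M$ is totally isotropic. Choose a Lagrangian subspace containing $\m M$ and a Lagrangian complement $T$ to it. The first of these is killed by $\m$, and we obtain $M\cong M(T)$.

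For general $M$ we use the symmetric $kG$-bilinear form
\[\beta(u,v)=\sum_{g\in G}S(u,gv)g,\]
whose coefficient at $1$ is $S$. Let $M_\zeta$ be the kernel of $\zeta$. It is the radical of $|\beta(u,v)|=S(u,\zeta v)$. Let $u_1,\ldots,u_\rho$ represent a basis of $U=M/M_\zeta$. Their Gram matrix for $\beta$ is invertible over $kG$. So they form a basis of a free submodule $P$ with $M=P\perp P^\perp$, and $P^\perp\subseteq M_\zeta$. Hence
\begin{equation}\label{split}
M=P\perp M(T)
\end{equation}
for some pencil $T$. Now $M_\zeta=\m P\perp M(T)$, so the pencil $(M_\zeta,a,b)$ is the orthogonal sum of $T$ and a pencil with both forms zero. As $\dim T=\frac12\dim M-2\rho$, the isometry class of $T$ does not depend on any choices.

Let $V=kg_1+kg_2+kg_1g_2$, regarded as a $k$-space by $\lambda*w=\lambda^2w$. Then $Q(u)=\beta(u,u)$ defines a linear map $M\to V$ that vanishes on $\m M$. Therefore $Q(M_\zeta)$ equals
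\begin{equation}\label{VT}
V_T=\{a(v,v)(g_1+g_1g_2)+b(v,v)(g_2+g_1g_2):\ v\in T\}.
\end{equation}
Put $W_T=V/V_T$ and let $\phi:W_T\to k$ be induced by the augmentation. The form $|\beta|$ and the map induced by $Q$ make $U$ a $W_T$-space.

\begin{Theorem}\label{freethm}
The assignment $M\mapsto(T,U)$ is a bijection from the isometry classes of symplectic $kG$-modules to the pairs consisting of a class of pencils $T$ and a class of $W_T$-spaces $U$.
\end{Theorem}

\begin{proof}
{\bf 1. Uniqueness:} Let $M$ and $M'$ have the same invariants. Choose $u_i\in M$ and $u_i'\in M'$ representing bases that correspond under an isometry $U\to U'$. Adding elements of $M'_\zeta$ to the $u_i'$, we arrange that $Q(u_i')=Q(u_i)$. The two Gram matrices over $kG$ then satisfy $D'=D+C+C^{\top}$, where $C$ has entries in $\m$. With $Y=D^{-1}C$ we get
\[(1+Y)^{\top}D(1+Y)=D'+Y^{\top}DY.\]
The last term is symmetric with entries in $\m^2$, and its diagonal entries $\sum_sD_{ss}Y_{si}^2$ vanish. So we may repeat the step with $C$ having entries in $\m^2$, and then the error term is zero. Thus $P\cong P'$, and $M\cong M'$ by (\ref{split}).

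\step{2. Existence} Given $T$ and $U$, lift the Gram matrix of a basis $(u_i)$ of $U$ to a symmetric matrix $D$ over $kG$, with $D_{ii}\in V$ representing $\ell(u_i)$. The coefficient at $1$ of $u^{\top}Dv$ is an invariant symplectic form on $P=(kG)^\rho$, and $P\perp M(T)$ has the required invariants.
\end{proof}

\subsection{The summands $A_n\oplus B_n$}\label{singular}

A \emph{chain} in a pencil $T$ is a sequence $v_1,\ldots,v_n$ with $bv_i=av_{i+1}$ for $i<n$. Its \emph{Hankel sequence} is
\[\omega=\big(a(v_1,v_1),b(v_1,v_1),\ldots,a(v_n,v_n),b(v_n,v_n)\big)\in k^{2n}.\]
The symmetry of $a$ and $b$ gives $a(v_i,v_j)=\omega_{i+j-1}$ and $b(v_i,v_j)=\omega_{i+j}$. The Hankel sequences of all chains of length $n$ form a $k_0$-subspace $\cH_n(T)$ of $k^{2n}$. Clearly $\cH_n(T\perp T')=\cH_n(T)+\cH_n(T')$.

For $n\ge0$ and $\omega\in k^{2n}$, let $T(\omega)$ be the pencil with basis $e_1,\ldots,e_n,z_0,\ldots,z_n$ in which both forms vanish on the span of the $z_j$ and
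\[a(e_i,e_j)=\omega_{i+j-1},\quad b(e_i,e_j)=\omega_{i+j},\quad a(e_i,z_j)=\delta_{i-1,j},\quad b(e_i,z_j)=\delta_{i,j}.\]
We call $n$ its \emph{index}. The $e_i$ form a chain. The spans of the $e_i$ and of the $z_j$, with their images in $T(\omega)^*$, are the two singular Kronecker blocks of index $n$. So $M(T(\omega))$ is the module $A_n\oplus B_n$, or $(k_G)^2$ if $n=0$.

\begin{Lemma}\label{blocks}
(a) Every pencil is the orthogonal sum of a regular pencil $T^{\reg}$ and pencils $T(\omega)$. The class of $T^{\reg}$ and the number $p_n$ of summands of index $n$ are invariants.

(b) If $\omega\in k^{2n}$, $\lambda\in k^*$ and $\nu\in\cH_n(T')$, then $T(\omega)\perp T'\cong T(\lambda^2\omega+\nu)\perp T'$.

(c) If $\omega\in k^{2n}$, then $\cH_d(T(\omega))$ is spanned over $k_0$ by the sequences $(\omega_{2s+1},\ldots,\omega_{2s+2d})$ with $0\le s\le n-d$. In particular it is zero for $d>n$.
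\end{Lemma}

\begin{proof}
(a) Suppose that $T$ is not regular. By Kronecker's theorem the pair $a,b:T\to T^*$ has a direct summand with bases $z_0,\ldots,z_n$ and $\eta_1,\ldots,\eta_n$, where $az_{j-1}=bz_j=\eta_j$ and $bz_0=az_n=0$. Write the projections onto it as
\[v\mapsto\sum_j\sigma_j(v)z_j,\qquad \eta\mapsto\sum_i\eta(e_i)\eta_i,\]
with $\sigma_j\in T^*$ and $e_i\in T$. They commute with $a$ and $b$, which means that $ae_i=\sigma_{i-1}$ and $be_i=\sigma_i$. So the $e_i$ form a chain.

Setting $z_j=0$ for all other integers $j$, we have $az_{j-1}=bz_j$ throughout. Hence $a(z_i,z_j)=a(z_{i+1},z_{j-1})=\cdots=0$, and so $b(z_i,z_j)=0$. Thus the $e_i$ and $z_j$ span a copy of some $T(\omega)$. The common kernel of the $\sigma_j$ and $\eta_i$ is an orthogonal complement, and the decomposition follows by induction.

The $p_n$ are invariants by the Krull--Schmidt theorem for modules. Let $Z$ be the span of the coefficients of all $v\in T[t]$ with $(a+tb)v=0$. In $T(\omega)$ the solutions are the multiples of $\sum z_jt^{n-j}$, and a regular pencil has no non-zero solution. So $Z$ is spanned by the $z_j$ of all the summands. Taking the orthogonal space for both forms, we get $T^{\reg}\cong Z^\perp/Z$.

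(b) Passing to the basis $\lambda e_i,\lambda^{-1}z_j$ reduces us to $\lambda=1$. Let $(v_i)$ be a chain in $T'$ with Hankel sequence $\nu$. Define $\sigma_{i-1}=av_i$ and $\sigma_i=bv_i$, which is consistent. Replace $e_i$ by $e_i+v_i$, and each $v\in T'$ by $v+\sum\sigma_j(v)z_j$. This gives the required orthogonal decomposition.

(c) Let $v_1,\ldots,v_d$ be a chain and let $\lambda_{i,j}$ be the coefficient of $e_j$ in $v_i$. Put $\lambda_{i,0}=\lambda_{i,n+1}=0$. Evaluating $bv_i=av_{i+1}$ at $z_j$ gives $\lambda_{i,j}=\lambda_{i+1,j+1}$ for $0\le j\le n$. So modulo the $z_j$ the chain is a linear combination of the chains $(e_{s+1},\ldots,e_{s+d})$ with $0\le s\le n-d$. The $z_j$ do not affect the Hankel sequence.
\end{proof}

Given a regular pencil $T^{\reg}$ and $k_0$-subspaces $\cH_n\subseteq k^{2n}$ for $n\ge1$, define $\cH_n^+$ to be the span of $\cH_n(T^{\reg})$ and of all sequences obtained from an element of $\cH_{n+1}$ by deleting its first two or its last two entries.

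\begin{Theorem}\label{singthm}
A pencil is determined up to isometry by $T^{\reg}$, the numbers $p_n$ $(n\ge0)$ and the spaces $\cH_n=\cH_n(T)$ $(n\ge1)$. Given data occur if and only if almost all $p_n$ vanish and
\begin{equation}\label{Hcond}
\begin{gathered}
\cH_n^+\subseteq\cH_n\ \text{ and }\ \dim_{k_0}\cH_n/\cH_n^+\le p_n\quad\text{for all }n\ge1,\\
\cH_n=\cH_n(T^{\reg})\quad\text{for large }n.
\end{gathered}
\end{equation}
\end{Theorem}

\begin{proof}
{\bf 1. Existence:} Decompose $T$ as in Lemma \ref{blocks}(a). Let $T_{>n}$ be the sum of $T^{\reg}$ and the summands of index greater than $n$. By Lemma \ref{blocks}(c), $\cH_n^+=\cH_n(T_{>n})$, and the $p_n$ sequences $\omega$ of index $n$ span $\cH_n$ modulo $\cH_n^+$. This gives (\ref{Hcond}).

Conversely, given (\ref{Hcond}), choose for each $n$ a list of $p_n$ elements of $\cH_n$ that span it modulo $\cH_n^+$. By descending induction on $n$, the resulting orthogonal sum has the prescribed spaces $\cH_n$.

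\step{2. Uniqueness} Take two pencils with the same data. By descending induction we may assume that their parts $T_{>n}$ agree. Their sequences of index $n$ form two lists of equal length, each spanning $\cH_n/\cH_n^+$. One list can therefore be turned into the other by elementary row operations over $k_0$ and by adding elements of $\cH_n^+$. Lemma \ref{blocks}(b) realizes each of these operations by an isometry, leaving the other summands as they are.
\end{proof}

\subsection{The summands $C_n(f)$ and $C_n(\infty)$}\label{regular}

Let $T$ be a regular pencil. The pair $a,b:T\to T^*$ has a unique decomposition into primary parts $T_f$, where $f$ runs over the monic irreducible polynomials and $\infty$. Transposing gives a second primary decomposition of the same pair. The two must coincide, so the $T_f$ are mutually orthogonal.

Let $f\ne\infty$. Then $a$ is non-degenerate on $T_f$, and the self-adjoint operator $t=a^{-1}b$ makes $T_f$ a module of finite length over $\cO_f=k[t]_{(f)}$. We take $\pi=f$. Identify $E_f=k(t)/\cO_f$ with the space of proper rational functions whose denominator is a power of $f$, expanded in powers of $t^{-1}$. Then
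\[\beta(u,v)=\sum_{i\ge0}a(t^iu,v)\,t^{-i-1}\]
is a linking form on $T_f$. Conversely, the coefficients of $t^{-1}$ and $t^{-2}$ in any linking form over $\cO_f$ define an $f$-primary pencil. These constructions are mutually inverse. For $f=\infty$ we interchange $a$ and $b$ and proceed as for $f=t$.

An \emph{$f$-profile} is a profile for $W=E_f$, with the action $c*w=c^2w$ and with $\phi$ the identity. Theorem \ref{local} now gives the following.

\begin{Theorem}\label{regthm}
A regular pencil $T$ is determined up to isometry by the multiplicities $m_j(f)$ of the $C_j(f)$ in $M(T)$ and by one $f$-profile for each $f$. Given data occur if and only if almost all $m_j(f)$ vanish and every $m_j(f)-c_j$ is even and non-negative, where $c_j$ is computed from the $f$-profile by (\ref{cj}).
\end{Theorem}

The profiles determine $\cH_n(T)=\sum_f\cH_n(T_f)$ directly. For $f\ne\infty$ the chains in $T_f$ are the sequences $(v,tv,\ldots,t^{n-1}v)$. So, with $N=\{\beta(v,v):v\in T_f\}$ taken from the $f$-profile,
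\begin{equation}\label{Hreg}
\cH_n(T_f)=\Big\{(\omega_1,\ldots,\omega_{2n}):\ \sum_{i\ge1}\omega_it^{-i}\in N\Big\}.
\end{equation}
For $f=\infty$ the same holds with each sequence reversed.

Theorems \ref{singthm} and \ref{regthm} together classify all pairs of symmetric matrices over $k$ up to simultaneous congruence.

\subsection{Arbitrary modules}

By (\ref{split}) and Lemma \ref{blocks}, the module underlying a symplectic module has the form
\[M=(kG)^\rho\oplus(k_G)^{2p_0}\oplus\bigoplus_{n\ge1}(A_n\oplus B_n)^{p_n}\oplus\bigoplus_{f,\,j\ge1}C_j(f)^{m_j(f)}.\]

\begin{Theorem}\label{main}
Let $k$ be any field of characteristic two and let $M$ be as above.

(a) {\bf symplectic forms:} The isometry classes of invariant symplectic forms on $M$ correspond bijectively to the following data.
\begin{enumerate}
\item[(i)] For each $f$, including $\infty$, an $f$-profile such that $m_j(f)-c_j$ is even and non-negative for all $j$.
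\item[(ii)] $k_0$-subspaces $\cH_n\subseteq k^{2n}$ satisfying (\ref{Hcond}), where $\cH_n(T^{\reg})$ is obtained from (i) by (\ref{Hreg}).
\item[(iii)] A pair $(N,\theta)$ as in Corollary \ref{spaces}, for the dimension $\rho$ and the space $W=V/V_T$. Here $V_T$ is obtained from $\cH_1$ by (\ref{VT}).
\end{enumerate}

(b) {\bf quadratic forms:} Such a form $S$ is the polar form of an invariant quadratic form if and only if $\omega_2=\omega_3$ for all $\omega\in\cH_2$. In that case all these quadratic forms have the same restriction $q_0$ to $\m M$, namely
\begin{equation}\label{q0}
q_0(xu+yv)=S(xu,u)+S(yv,v)+S(xu,yv).
\end{equation}
Forgetting the action of $G$ is a bijection from their isometry classes to the classes of non-degenerate quadratic spaces of dimension $\dim M$ that contain a copy of $(\m M,q_0)$.

If $k$ is perfect, there is a single class when $p_0=0$ and $\cH_1=0$. Otherwise there is exactly one class for each value of the Arf invariant in $k/\{\lambda^2+\lambda:\lambda\in k\}$.
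\end{Theorem}

\begin{proof}
(a) Combine Theorems \ref{freethm}, \ref{singthm} and \ref{regthm} with Corollary \ref{spaces}.

\step{(b) 1. Invariant quadratic forms} A quadratic form $q$ with polar form $S$ is invariant if and only if $q(xu)=S(xu,u)$ and $q(yu)=S(yu,u)$ for all $u$. This says that (\ref{q0}) holds for $q$.

The right side of (\ref{q0}) is a quadratic form on $M\oplus M$. Its polar form is the pull-back of $S$ along $(u,v)\mapsto xu+yv$. So it descends to $\m M$ exactly when it vanishes on the kernel of this map, that is, when $xu=yv$ implies $b(v,v)=a(u,u)$. We test this on the two summands in (\ref{split}). In $P$ the equation $xu=yv$ forces $u,v\in\m P$, and both values are zero. In $M(T)$ it says that the $T$-components of $v$ and $u$ form a chain, and the condition reads $\omega_2=\omega_3$.

Suppose the condition holds. Take any quadratic form $q_1$ on $M$ with polar form $S$. Then $q_0+q_1$ is additive on $\m M$. Extending it by zero on a complement and adding $q_1$ gives an extension of $q_0$ with polar form $S$.

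\step{2. Isometry classes} Injectivity is Lemma \ref{quad}. Now let $(\m M,q_0)$ be embedded in a non-degenerate quadratic space $(M',q')$ of dimension $\dim M$. By Witt's theorem the embedding extends to an isometry $M\to M'$ of symplectic spaces. The pull-back of $q'$ extends $q_0$, so it is invariant.

\step{3. Perfect fields} Let $k$ be perfect and let $q$ be one invariant form with polar form $S$. The others are $q+S(v,\cdot)^2$, where $v$ lies in the fixed space $M^G$. Non-degenerate quadratic spaces over $k$ are classified by dimension and Arf invariant \cite{Grove}. Expanding in a symplectic basis shows that $q+S(v,\cdot)^2$ has Arf invariant $\operatorname{Arf}(q)+q(v)$. As $q(M^G)$ is either $0$ or $k$, we get either one value or all values.

If $p_0>0$, then $S$ is non-zero on $M^G$, and hence so is $q$. If $p_0=0$, then $M^G=\zeta P\oplus(aT+bT)$ is totally isotropic for $S$. By (\ref{q0}), $q$ vanishes on $\zeta P$, while $q(av+bv')=a(v,v)+b(v',v')$ for $v,v'\in T$. So $q(M^G)=0$ exactly when $\cH_1=0$.
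\end{proof}

\begin{Remark}
On a paired module $H=L^*\oplus L$ the map $Q$ of Section \ref{free} vanishes. So adding $H$ changes none of the data (i)--(iii). It follows that paired modules cancel: $M\perp H\cong M'\perp H$ implies $M\cong M'$.
\end{Remark}

\subsection{Perfect fields}

Let $k$ be perfect. We now solve the conditions (P1)--(P3) explicitly. Fix $f$ and put $\cO=\cO_f$, $F=k(t)$ and $\varpi=\sqrt\pi$. Since $F$ has degree two over its subfield of squares, we have
\[\tF:=F^{1/2}=F\oplus F\varpi,\qquad \tO:=\cO^{1/2}=\cO\oplus\cO\varpi.\]

The classes of $\cO$-lattices in $\tF$ up to scalars in $F^*$ are the vertices of a tree. Two vertices are adjacent if they have representatives one of which has colength one in the other. So the neighbours of a vertex are parametrized by $\mathbb{P}^1(K)$; see \cite[II.1]{Serre}. For $d\ge-1$ let $r_d$ be the class of $\cO+\cO\pi^d\varpi$. These vertices form a ray. We call the edge joining $r_0=[\tO]$ and $r_{-1}=[\varpi\tO]$ \emph{central}.

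The \emph{depth} of a vertex is its distance from the nearer end of the central edge. Each vertex has one \emph{inward} neighbour, which is the neighbour of smaller depth or, at depth zero, the other end of the central edge. All other neighbours are \emph{outward}. The group $\tF^*$ acts on the tree and preserves the central edge. Dividing a lattice by one of its elements of least valuation shows that every vertex of depth $d$ is in the orbit of $r_d$.

A \emph{walk} is a sequence $(I_h,J_h)_{h\ge0}$ of pairs of vertices such that:
\begin{itemize}
\item $I_0=J_0$ has depth zero;
\item at each step exactly one of the two points moves, and it moves to a neighbour;
\item from some time on $J$ rests and $I$ runs outward along the ray $(r_d)$.
\end{itemize}
Let $\mu_h$ be the larger of the depths of $I_h$ and $J_h$. For $j\ge1$ compare the steps before and after time $j$. Put $i_j=2$ if the second undoes the first, $i_j=1$ if they move different points, and $i_j=0$ otherwise.

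\begin{Theorem}\label{walks}
For perfect $k$ the $f$-profiles correspond bijectively to the walks, and
\[c_j=\mu_{j-1}-2\mu_j+\mu_{j+1}+i_j.\]
\end{Theorem}

\begin{proof}
{\bf 1. Profiles as lattices:} Taking square roots identifies $W$ with $\tF/\tO$, and then $\phi(w)=w^2$. Let $\partial(z_0+z_1\varpi)=z_1$ for $z_0,z_1\in F$, and put $\langle\xi,z\rangle=\partial(\xi z)$. The lattice $\tO$ is self-dual for this pairing. So if $N=\tN/\tO$, then $N^\vee=\tO/\tN^\#$, where $\tN^\#$ is the dual lattice. We also have
\[\End_F(\tF)=\tF\oplus\tF\partial,\qquad\det(z+\xi\partial)=z^2+\langle\xi,z\rangle.\]

Let $\widehat\Gamma_h$ be the preimage of $\Gamma_h$ in $\tO\times\tN$, and put $\Lambda_h=\{\pi^hw+\xi\partial:(\xi,w)\in\widehat\Gamma_h\}$. Conditions (P1)--(P3) become:
\begin{itemize}
\item[(L1)] $\pi^{-h}\det$ is integral on $\Lambda_h$, with unimodular polar form;
\item[(L2)] $\pi\Lambda_h\subseteq\Lambda_{h+1}\subseteq\Lambda_h$;
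\item[(L3)] $\Lambda_0\cap\tF=\tO$, and $\Lambda_h=\pi^h\tN+\tN^\#\partial$ for large $h$.
\end{itemize}
Conversely, let $(\Lambda_h)$ be lattices satisfying these conditions for some lattice $\tN$. By (L2) and (L3) the corresponding $\widehat\Gamma_h$ contain $\tN^\#\times\tO$. Being self-dual, they lie in $\tO\times\tN$. So they come from a unique profile.

\step{2. Lattices as walks} By self-duality, the $\xi$ occurring in elements $z+\xi\partial$ of $\Lambda_0$ are precisely the elements of $\tO$. If $z\notin\tO$, then comparing valuations in $z^2+\langle\xi,z\rangle\in\cO$ shows that $\xi$ is a unit and $z\in\varpi^{-1}\tO$. So $\Lambda_0$ is generated by $\tO$, $\varpi\partial$ and an element $\partial+\lambda\varpi^{-1}$ with $\lambda\in\cO$ and $\lambda^2+\lambda\in\pi\cO$. This leaves two lattices, which are $\End(\tO)$ and $\End(\varpi\tO)$.

Suppose that $\Lambda_h=\Hom(I,J)$ for lattices $I,J$. The choices for $\Lambda_{h+1}$ allowed by (L1) and (L2) correspond to the planes in $\Lambda_h/\pi\Lambda_h=\Hom(I/\pi I,J/\pi J)$ on which $\det$ vanishes. Such a plane consists either of the maps killing a given line, or of the maps into a given line. In the first case $\Lambda_{h+1}=\Hom(I',J)$ with $I$ of colength one in $I'$. In the second case $\Lambda_{h+1}=\Hom(I,J')$ with $J'$ of colength one in $J$. So the choices correspond to the possible steps of a walk.

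The second half of (L3) holds if and only if $\Lambda_{h+1}=\pi\Lambda_h+(\Lambda_h\cap\tF\partial)$ for large $h$. Necessity is clear. For sufficiency, iteration gives $\Lambda_{h+i}=\pi^i\Lambda_h+(\Lambda_h\cap\tF\partial)$, and for large $i$ this has the required form by (L1). Now $\tF\partial$ is the space of maps killing $F$, so the step in question replaces $I$ by $I+\pi^{-1}(I\cap F)$. Repeating this step leads $I$ to the ray $(r_d)$ and then outward along it. This establishes the bijection.

\step{3. The numbers $c_j$} In $\Lambda_j/\pi\Lambda_j$ let $Z$, $\Pi_-$ and $\Pi_+$ be the images of $\Lambda_j\cap\tF$, $\pi\Lambda_{j-1}$ and $\Lambda_{j+1}$. Each is a plane equal to its own orthogonal. The planes $\Pi_\pm$ belong to the moves from position $j$ to the positions $j\pm1$. Two different planes of the same kind meet in zero, and planes of different kinds meet in a line. Hence $\dim(\Pi_-\cap\Pi_+)=i_j$.

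The preimages in $\tF$ of $N_j$, $N_j'$ and $N_j''$, multiplied by $\pi^j$, have the images $Z$, $(Z\cap\Pi_-)+(Z\cap\Pi_+)$ and $Z\cap(\Pi_-+\Pi_+)$. The last space is the orthogonal of $Z+(\Pi_-\cap\Pi_+)$. So (\ref{cj}) gives
\[c_j=i_j+2-\dim(Z\cap\Pi_-)-\dim(Z\cap\Pi_+).\]
It remains to prove that $1-\dim(Z\cap\Pi_\pm)=\mu_{j\pm1}-\mu_j$.

Multiplying $I$ and $J$ by elements of $\tF^*$, we may assume that they have the bases $(1,\pi^d\varpi)$ and $(1,\pi^{d'}\varpi)$, where $d$ and $d'$ are their depths. Multiplication by $z_0+z_1\varpi$ then has the matrix
\[\begin{pmatrix}z_0&\pi^{d+1}z_1\\ \pi^{-d'}z_1&\pi^{d-d'}z_0\end{pmatrix}.\]
If $d\ne d'$, we read off that $Z$ is the plane of the inward move of the deeper point. So $\dim(Z\cap\Pi_\pm)$ is $2$ for that move, $0$ for an outward move of the deeper point, and $1$ for a move of the other point.

If $d=d'$, then $Z$ consists of the matrices $\left(\begin{smallmatrix}\lambda&0\\ \nu&\lambda\end{smallmatrix}\right)$. Its singular elements form a line, which lies in the planes of the two inward moves and in no others. So $\dim(Z\cap\Pi_\pm)$ is $1$ for inward and $0$ for outward moves. In all cases the claim follows.
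\end{proof}

\begin{Corollary}\label{count}
Let $k$ be finite and put $\kappa=|k|^{\deg f}$, where $\deg\infty=1$. Put $l=\lfloor n/2\rfloor$ and $l'=\lfloor(n-1)/2\rfloor$. The number of isometry classes of invariant symplectic forms on $C_n(f)^r$ is
\[\begin{cases}
\kappa^l&\text{if }r=1,\\
(l+1)\kappa^l+(l'+1)\kappa^{l'}&\text{if }r=2,\\
(l+1)\kappa^l&\text{if $r\ge3$ is odd},\\
\sum_{i=0}^l(i+1)\kappa^i+\sum_{i=0}^{l'}(i+1)\kappa^i&\text{if $r\ge4$ is even}.
\end{cases}\]
\end{Corollary}

\begin{proof}
We list the walks with $c_j=0$ for all $j\ne n$. Theorem \ref{walks} gives $c_j\ge1$ whenever the depths are equal at time $j$. If they differ, then $c_j=0$ in exactly two cases: one of the moves to the positions $j\pm1$ is the inward move of the deeper point, or these are two different moves of the other point.

It follows that from time $n$ on only $I$ moves, and it runs outward along the ray. So $I_n=r_d$, where $d$ is at least the depth $d'$ of $J_n$. Before time $n$ the deeper point moves $s_1$ steps outward, then the other point moves $s_2$ steps without turning back, and then the deeper point moves $s_3$ steps inward. Here $n=s_1+s_2+s_3$. (If $n=1$ and the first step crosses the central edge, we regard the resting point as the deeper one.)

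\step{1. $J$ is the deeper point} Then $d=d'=s_1-s_3$. Also $s_2$ is $d$ or $d+1$, according as $I_0$ is $r_0$ or $r_{-1}$. So $s_1=l$, and the parity of $n$ determines $I_0$. For each $s_3\in\{0,\ldots,l\}$ there are $\kappa^l$ walks. They have $c_n=1$ if $s_3=0$, and $c_n=3$ otherwise.

\step{2. $I$ is the deeper point} Then $I_0=r_0$ and $d=s_1-s_3$, while $s_2$ is $d'$ or $d'+1$. The condition $d\ge d'$ reads $d'+s_3\le l$ or $d'+s_3\le l'$, respectively. There are $\kappa^{d'}$ paths for $J$ and $\kappa^{s_3}$ paths for $I$. We have $c_n=4$ if $I_{n-1}=I_{n+1}$, which happens for $\kappa^{s_3-1}$ of the latter paths when $s_3>0$. Otherwise $c_n$ is $0$ or $2$.

\medskip
Adding up the walks for which $r-c_n$ is even and non-negative gives the result.
\end{proof}

\begin{Remark}
For $r=1$ this is the number found in \cite{PM}. For $r=2$ a form is decomposable exactly when $\pi^{n-1}\beta(v,v)\ne0$ for some $v$. This means that the plane $Z$ at time $n$ contains an invertible map, that is, $d=d'$. Requiring $d>d'$ replaces $n$ by $n-1$ in our formula. The result is $n\kappa^{(n-2)/2}$ for even $n$ and $\frac{n+1}2\kappa^{(n-1)/2}+\frac{n-1}2\kappa^{(n-3)/2}$ for odd $n$. These are the numbers of indecomposable forms on $C_n(f)^2$ obtained in \cite{PM}.
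\end{Remark}

\section{Appendix}

It remains to prove Theorem \ref{local}. We induct by passing from $X$ to $X/X[\pi]$.

\step{1. Derived forms and profiles} Given a profile, let $L_h\subseteq N^\vee$ be the annihilator of $N_h$. By (P1) it is the projection of $\Gamma_h$ to $N^\vee$, and $\pi\phi$ vanishes on $N_1$. We have $(N/N_1)^\vee=L_1$. Let $\Gamma^1_h$ be the image of $\Gamma_{h+1}$ in $L_1\times N/N_1$. These modules form a profile for the module $W/N_1$ and the map $\pi\phi$, which we call the \emph{derived profile}. As $\Gamma_{h+1}$ contains $0\times N_1$, it is the full preimage of $\Gamma^1_h$.

Suppose the profile belongs to $(X,\beta,\ell)$. Then $X^1=X/X[\pi]$, with $\beta^1=\pi\beta$ and the map $\ell^1$ induced by $\ell$, is a $W/N_1$-form. Write $\bar v$ for the class of $v$, and $\chi^1$ for the map $\chi$ of $X^1$. Directly from the definitions,
\begin{equation}\label{derived}
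\chi\xi=\pi v\quad\Longleftrightarrow\quad\xi\in L_1\ \text{ and }\ \chi^1\xi=\bar v.
\end{equation}
Hence the profile of $X^1$ is the derived profile.

\step{2. Proof of (a)} Necessity is clear. Let $X$ and $X'$ be isomorphic non-zero modules carrying $W$-forms with the same profile. By induction on the length there is an isometry $\gamma:X^1\to X'^1$, and it satisfies $\gamma\chi^1=\chi'^1$. We write $\gamma v$ for any representative of $\gamma\bar v$.

On $Y=\pi X+\chi(N^\vee)$ define
\begin{equation}\label{psi}
\psi(\pi v+\chi\xi)=\pi\gamma v+\chi'\xi.
\end{equation}
By (\ref{derived}), $\pi v=\chi\xi$ holds if and only if $\pi\gamma v=\chi'\xi$. So $\psi$ is a well-defined injective homomorphism. It preserves the forms, because for $s\in Y$ we have
\begin{gather*}
\beta'(\psi(\pi v),\psi s)=\beta'(\gamma v,\psi(\pi s))=\pi\beta'(\gamma v,\gamma s)=\beta(\pi v,s),\\
\beta'(\chi'\xi,\chi'\eta)=\xi(\theta\eta)=\beta(\chi\xi,\chi\eta).
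\end{gather*}

Now enlarge $Y$ to a maximal submodule to which $\psi$ extends as an injective homomorphism preserving the forms. Suppose that there is some $v\in X\setminus Y$. The elements $v'\in X'$ with
\[\beta'(v',\psi s)=\beta(v,s)\qquad\text{for all }s\in Y\]
form a coset of $(\psi Y)^\perp$. We claim that this coset is not contained in $\psi Y$. Otherwise $(\psi Y)^\perp\subseteq\psi Y$, so the radical of $Y$ has length $\len X-\len Y$, and thus $Y^\perp\subseteq Y$. But $v'=\psi s$ then gives $v+s\in Y^\perp\subseteq Y$, a contradiction.

So choose $v'\notin\psi Y$ in the coset. Taking $s=\chi\xi$ gives $\xi(\ell'v')=\xi(\ell v)$ for all $\xi$. Hence $\ell'v'=\ell v$, and therefore $\beta'(v',v')=\beta(v,v)$. Taking $s=\pi u$ gives
\[\beta'(\pi v',\gamma u)=\beta(v,\pi u)=\beta'(\pi\gamma v,\gamma u)\qquad\text{for all }u\in X.\]
Hence $\pi v'=\pi\gamma v=\psi(\pi v)$. So $v\mapsto v'$ extends $\psi$ to an injective homomorphism on $Y+\cO v$ that preserves the forms. This contradicts maximality.

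Thus $Y=X$, and $\psi$ is bijective by lengths. Finally $\psi\chi=\chi'$ by (\ref{psi}), which gives $\ell'\psi=\ell$.

\step{3. Every profile occurs} We induct on the least $n$ such that $\Gamma_h=0\times N$ for all $h\ge n$. If $n=0$, then $N=0$ and we take $X=0$.

Otherwise let $X^1=\bigoplus\cO\bar e_i$ realize the derived profile, where $\bar e_i$ has order $\pi^{n_i}$ and $n_i\ge1$. Let $X^0=\bigoplus\cO e_i$, where $e_i$ has order $\pi^{n_i+1}$. Choose $\ell(e_i)\in N_{n_i+1}$ lifting $\ell^1(\bar e_i)$. This defines a homomorphism, since $\pi^hN_h=0$ by (P2) and (P3). Choose symmetric values $\beta(e_i,e_j)$ with
\[\pi\beta(e_i,e_j)=\beta^1(\bar e_i,\bar e_j),\qquad\beta(e_i,e_i)=\phi(\ell e_i).\]
The resulting form is non-degenerate. Indeed, a non-zero radical would contain a non-zero element of $X^0[\pi]\subseteq\pi X^0$, say $\pi v$. Then $\bar v$ would be a non-zero element of the radical of $\beta^1$.

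For each $w$ in a basis of $N_1$ add an orthogonal summand $Ke\oplus Ke'$ with
\[\ell e=w,\quad \ell e'=0,\quad \beta(e,e)=\phi(w),\quad \beta(e,e')=\pi^{-1},\quad \beta(e',e')=0.\]
The resulting $W$-form $X$ has $\ell(X)=N$ and $\ell(X[\pi])=N_1$, and its derived form is $X^1$. So it has the prescribed $\Gamma_h$ for all $h\ge1$.

It remains to correct $\Gamma_0$. Let $\theta_X=\ell\chi$ and $\delta=\theta+\theta_X$. By (P2) the graphs of $\theta$ and $\theta_X$ both contain $(\xi,\pi w)$ for all $(\xi,w)\in\Gamma_1$. So $\delta(L_1)=0$. By (P1) we have $\xi(\delta\xi)=\phi(\delta\xi)$, and polarizing shows that $\xi(\delta\eta)$ is symmetric in $\xi$ and $\eta$. Hence $\delta$ takes values in $N_1$.

Therefore $D=N^\vee/\ker\delta$, with the form $\xi(\delta\eta)$ and the map $\ell=\delta$, is a $W$-form killed by $\pi$. In $X\perp D$ the $D$-component of $\chi\xi$ is the class of $\xi$. So there $\ell\chi=\theta_X+\delta=\theta$, while the derived form is still $X^1$. Thus $X\perp D$ has the given profile.

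\step{4. Proof of (b)} Let $X\cong\bigoplus(\cO/\pi^j)^{m_j}$ be a $W$-form. The $K$-space
\[U_j=X[\pi^j]\big/\big(X[\pi^{j-1}]+\pi X[\pi^{j+1}]\big)\]
has dimension $m_j$, and $\pi^{j-1}\beta$ induces a non-degenerate form on it. The map $\ell$ induces a surjection $U_j\to N_j/N_j'$. Its kernel $Z_j$ is the image of $X[\pi^j]\cap\ker\ell$, so the form is alternating on $Z_j$.

An element $u\in X[\pi^j]$ represents a class in $Z_j^\perp$ if and only if $\pi^{j-1}\beta(u,\cdot)$ agrees on $X[\pi^j]$ with $\xi\circ\ell$ for some $\xi\in N^\vee$. This means that $\chi\xi=\pi^{j-1}u+\pi^jv'$ for some $v'$. So these $u$ are exactly the elements $v+\pi v'$ for which some $\xi$ satisfies $\chi\xi=\pi^{j-1}v$ and $\chi(\pi\xi)=\pi^{j+1}v'$. Hence $Z_j^\perp$ maps onto $N_j''/N_j'$.

As $\dim Z_j^\perp=\dim N_j/N_j'$, we get $\dim(Z_j\cap Z_j^\perp)=\dim N_j/N_j''$. The alternating form on $Z_j$ therefore has rank $m_j-c_j$. This proves that $m_j-c_j$ is even and non-negative.

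If $m_j>c_j$, there are $v,v'\in X[\pi^j]\cap\ker\ell$ with $\pi^{j-1}\beta(v,v')\ne0$. They generate an orthogonal summand $(\cO/\pi^j)^2$ on which $\ell$ vanishes. Removing or adding such a summand does not change the profile. Starting from the form built in step 3, we thus reach all multiplicities allowed by (b). \qed

\end{document}
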